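\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\par\bigskip}
\newcommand{\sat}{\textup{sat}}

\title{Triangle-free $C_k$-saturated graphs from three complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(n,H,F)$ be the least number of copies of $H$ in an $F$-saturated graph on $n$ vertices. Kritschgau, Methuku, Tait, and Timmons showed that $\sat(n,K_3,C_k)=0$ for $k\ge5$ and $n\ge 2k+2$. We give a short proof of this theorem. For even $k$ we glue three complete bipartite graphs in a ring, and saturation follows from a parity argument with two cases. We also give a short proof of their bounds on $\sat(n,K_r,K_s)$, in the exact form due to Chakraborti and Loh. Both proofs are self-contained.
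\end{abstract}

\section{Introduction}

A graph is \emph{$F$-saturated} if it has no subgraph isomorphic to $F$ and is edge-maximal with this property. Erd\H{o}s, Hajnal, and Moon \cite{ehm} found the least number of edges in a $K_s$-saturated graph of given order, and the survey \cite{survey} describes the large literature that followed. In analogy with the generalized Tur\'an problem of Alon and Shikhelman \cite{as}, Kritschgau, Methuku, Tait, and Timmons \cite{kmtt} introduced
\[
\sat(n,H,F),
\]
the least number of copies of $H$ among all $F$-saturated graphs on $n$ vertices. They studied the cases in which $F$ is a cycle or a clique. Our main purpose is to simplify the proof of their main theorem on cycles. We also simplify the proof of their leading theorem on cliques. All references to \cite{kmtt} are to the arXiv version.

\subsection{Cycle saturated graphs}

The following is Theorem 1.9 of \cite{kmtt}.

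\begin{theorem}[Kritschgau, Methuku, Tait, Timmons]\label{main}
If $k\ge5$ and $n\ge 2k+2$, then
\[
\sat(n,K_3,C_k)=0.
\]
\end{theorem}

For odd $k$ a complete bipartite graph suffices, so the content lies in even $k$. The proof in \cite{kmtt} uses two families of graphs, according to the residue of $k$ modulo 4. It writes out a $k$-cycle for each of 18 types of nonedge in each family, excludes $k$-cycles from the graphs themselves by a further case analysis, and reaches larger $n$ through a lemma on duplicating vertices. We replace these steps by one construction, which serves a whole range of cycle lengths at once.

\begin{theorem}\label{ring}
For all integers $t\ge2$ and $n\ge 6t-3$, there is a triangle-free graph on $n$ vertices that is $C_k$-saturated for every even $k$ with $2t+2\le k\le 4t-2$.
\end{theorem}

This gives Theorem \ref{main} for all $n\ge 6\lfloor k/4\rfloor+3$, which is a wider range than the one stated. We do not claim that our examples are the smallest: for even $k\ge 8$, those of \cite{kmtt} start at $k+2$ vertices. On the other hand, Theorem \ref{ring} covers $k=6$, where the argument of \cite{kmtt} has a gap. In the graph called $G(6)$ there, the nonadjacent vertices $u_2$ and $x_1$ are joined only by paths of lengths 2, 3, and 4, so $G(6)$ is not $C_6$-saturated.

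The closest earlier work is that of Timmons \cite{timmons}, who constructed $C_k$-saturated graphs without short odd cycles for even $k\ge10$. We borrow two ideas from that paper. One is to arrange bipartite graphs in a ring so that every cycle around the ring is odd. The other is to lengthen a short path inside these bipartite graphs. Timmons uses blow-ups of a four-vertex path, linked through additional vertices, and checks saturation according to the types of the two endpoints. Our simplification is to use complete bipartite graphs and to glue them directly to each other. The available path lengths are then evident, and the only question about a nonedge is whether its ends lie in a common piece.

For $k=4$, which lies outside Theorem \ref{main}, Cui and Ji \cite{cuiji} recently used polarity graphs to show that $\sat(n,K_3,C_4)=0$ for large $n$.

\subsection{Clique saturated graphs}

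Let $s>r\ge3$ and put $c=\binom{s-2}{r-1}$. Theorem 1.2 of \cite{kmtt} states that for large $n$,
\begin{equation}\label{bounds}
\max\left\{\frac{cn}{r-1}-2c,\ \frac{c+\binom{s-3}{r-2}}{r}\,n\right\}
\le \sat(n,K_r,K_s)\le (n-s+2)c+\binom{s-2}{r}.
\end{equation}
The upper bound is the number of $r$-cliques in the $K_s$-saturated graph $J_{n,s}$, the join of an $(s-2)$-clique and an independent set of size $n-s+2$. Chakraborti and Loh \cite{cl} proved that it is exact for large $n$, and Cui and Ji \cite{cuiji} determined the second smallest count. We prove the exact result with an explicit threshold.

\begin{theorem}\label{cliques}
Let $s>r\ge3$, $c=\binom{s-2}{r-1}$, and $n\ge 2sr^3c^2$. Then
\[
\sat(n,K_r,K_s)=(n-s+2)c+\binom{s-2}{r},
\]
and $J_{n,s}$ is the only graph attaining this minimum.
\end{theorem}

Theorem \ref{cliques} implies (\ref{bounds}), since both entries of the maximum are at most $2cn/3$ and $n-s+2\ge 2n/3$.

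Like Chakraborti and Loh, we charge to a typical vertex $c$ cliques whose other vertices lie in a small exceptional set. They obtain a set of size $O(n^{2/3})$ from a degree threshold in an auxiliary graph, prove an asymptotic bound, and then sharpen it. We obtain a set of bounded size from a single maximal clique, and one count gives the exact result. Bounded exceptional sets were used earlier by Day \cite{day} to count edges in $K_s$-saturated graphs.

\medskip

Section \ref{notation} fixes notation. Theorems \ref{main} and \ref{ring} are proved in Section \ref{cycle section}, and Theorem \ref{cliques} is proved, independently, in Section \ref{clique section}. Section \ref{problems} lists two questions.

\section{Notation}\label{notation}

The \emph{length} of a path is its number of edges, and a single vertex is a path of length 0. The two vertex classes of a complete bipartite graph are its \emph{sides}. The set of neighbors of $v$ is $N(v)$.

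We use two direct consequences of the definition of saturation. A $C_k$-free graph is $C_k$-saturated exactly when any two nonadjacent vertices are joined by a path of length $k-1$. In a $K_s$-saturated graph, any two nonadjacent vertices have an $(s-2)$-clique among their common neighbors.

\section{Triangles in $C_k$-saturated graphs}\label{cycle section}

\subsection{The construction}

Let $t\ge2$ and $n\ge6t-3$. Take three complete bipartite graphs
\[
F_1=K_{t,\,n-5t+3},\qquad F_2=K_{t,t},\qquad F_3=K_{t,t},
\]
which we call \emph{pieces}. Every side has at least $t$ vertices. Mark two vertices of each piece as its \emph{terminals}. In $F_1$ and $F_2$, choose both terminals from one side of size $t$. In $F_3$, choose one from each side. Now identify the terminals in pairs to form a ring, so that any two pieces share exactly one vertex. The resulting graph $G$ has $n$ vertices, three of which are terminals (see Figure \ref{picture}).

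\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (w) at (0,2);
\coordinate (u) at (-1,0);
\coordinate (v) at (1,0);
\foreach \x/\y in {-0.7/1.1,-1.3/1.4,-1.9/1.7,-2.5/2}
  {\draw (w)--(\x,\y)--(u); \fill (\x,\y) circle (2pt);}
\foreach \x/\y in {0.7/1.1,1.3/1.4}
  {\draw (w)--(\x,\y)--(v); \fill (\x,\y) circle (2pt);}
\draw (u)--(v)--(1,-1)--(-1,-1)--(u);
\fill (1,-1) circle (2pt);
\fill (-1,-1) circle (2pt);
\foreach \p in {u,v,w} {\draw[fill=white] (\p) circle (3.5pt);}
\node at (-2.3,0.8) {$F_1$};
\node at (1.8,0.8) {$F_2$};
\node at (0,-0.5) {$F_3$};
\end{tikzpicture}
\caption{The graph $G$ for $t=2$ and $n=11$. The terminals are white.}\label{picture}
\end{figure}

For vertices $a,b$ of a common piece, let $d(a,b)\in\{0,1,2\}$ be their distance in that piece. Every walk from $a$ to $b$ inside the piece has the parity of $d(a,b)$. The three terminals $u,v,w$ satisfy
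\begin{equation}\label{five}
d(u,v)+d(v,w)+d(w,u)=5.
\end{equation}

\begin{lemma}\label{cycles}
The graph $G$ has no triangle and no even cycle longer than $2t$.
\end{lemma}

\begin{proof}
A cycle can pass from one piece to another only at a terminal, and two terminals have only one piece in common. Hence a cycle through at most two terminals stays in one piece, so its length is even and at most $2t$. A cycle through all three terminals consists of one path between the terminals of each piece. By (\ref{five}), its length is odd and at least 5.
\end{proof}

\begin{lemma}\label{paths}
Let $F$ and $F'$ be two pieces with common vertex $z$, and let $a\in F$ and $b\in F'$ be different from $z$. If
\[
3\le\ell\le4t-3\qquad\text{and}\qquad \ell\equiv d(a,z)+d(z,b)\pmod 2,
\]
then $F\cup F'$ contains an $a,b$-path of length $\ell$.
\end{lemma}

\begin{proof}
Since $F$ is complete bipartite with at least $t$ vertices on each side, it has $a,z$-paths of all lengths $d(a,z),\,d(a,z)+2,\dots$ up to $2t-2$ or $2t-1$. The same holds for $z,b$-paths in $F'$. Concatenating these paths gives every second length from $d(a,z)+d(z,b)\le 4$ up to a value that is at least $4t-4$. By parity, $\ell$ is one of these lengths.
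\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{ring}}

\begin{proof}[Proof of Theorem \ref{ring}]
Let $k$ be even with $2t+2\le k\le4t-2$, so that $5\le k-1\le4t-3$. By Lemma \ref{cycles}, $G$ is triangle-free and $C_k$-free. Given nonadjacent vertices $x$ and $y$, we find an $x,y$-path of length $k-1$. All congruences are modulo 2.

\medskip
\noindent\textit{Case 1}: No piece contains both $x$ and $y$.
\medskip

Name the pieces $F,F',F''$ so that $x\in F$ and $y\in F'$, and let
\[
w\in F\cap F',\qquad u\in F\cap F'',\qquad v\in F'\cap F''
\]
be the terminals. Neither $x$ nor $y$ is $w$. They do not both lie in $F''$, so by symmetry we may assume $x\ne u$. The two ways around the ring have lengths
\[
d(x,w)+d(w,y)\qquad\text{and}\qquad d(x,u)+d(u,v)+d(v,y).
\]
Their sum is congruent to $d(w,u)+d(u,v)+d(v,w)=5$, so one of them is odd.

If the first is odd, Lemma \ref{paths} gives the required path in $F\cup F'$. If the second is odd, Lemma \ref{paths} gives an $x,v$-path in $F\cup F''$ of length $k-1-d(v,y)\ge3$. Continue it by a shortest $v,y$-path in $F'$ that avoids $w$, which exists because both sides of $F'$ have at least two vertices. The two paths meet only at $v$.

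\medskip
\noindent\textit{Case 2}: Some piece $F$ contains both $x$ and $y$.
\medskip

Being nonadjacent, $x$ and $y$ are on the same side of $F$. Call the terminals of $F$ $u$ and $v$, in such a way that $x\ne v$ and $y\ne u$, and let $w$ be the third terminal. Put
\[
\ell=k-1-d(x,u)-d(v,y).
\]
We claim that $\ell\ge3$, and that a shortest $x,u$-path and a shortest $v,y$-path in $F$ can be chosen to be vertex-disjoint. This is clear if both distances are at most 1. Otherwise $x$, $y$, and a terminal are three distinct vertices on one side. A side containing a terminal has size $t$, so $t\ge3$. Thus $k\ge8$ and $\ell\ge 7-4=3$. The opposite side has at least three vertices and at most one terminal, so it has two nonterminals to serve as middle vertices. This proves the claim.

Since $x$ and $y$ are on the same side, $d(x,u)+d(v,y)\equiv d(u,v)$. By (\ref{five}),
\[
\ell\equiv 1+d(u,v)\equiv d(u,w)+d(w,v).
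\]
Lemma \ref{paths} now gives a $u,v$-path of length $\ell$ in the other two pieces. It meets $F$ only at $u$ and $v$, so it joins the two short paths into an $x,y$-path of length $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\ge5$ and $t=\lfloor k/4\rfloor+1$. Then $k+1\le 6t-3\le 2k+2$, and we prove the result for all $n\ge 6t-3$. If $k$ is even, then $2t+2\le k\le4t-2$ and Theorem \ref{ring} applies. If $k$ is odd, take $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. It has no odd cycle. Both sides have at least $(k+1)/2$ vertices, so any two vertices on the same side are joined by a path of length $k-1$.
\end{proof}

\section{Cliques in $K_s$-saturated graphs}\label{clique section}

For $n\ge2s-2$ the next lemma follows from Lemmas 3.1 and 3.2 of \cite{kmtt}. The proof below is a shortened form of their argument.

\begin{lemma}\label{unique}
Let $s\ge3$ and let $G$ be a $K_s$-saturated graph on $n$ vertices. If some neighborhood $N(u)$ contains exactly one $(s-2)$-clique $Q$, then $G\cong J_{n,s}$.
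\end{lemma}

\begin{proof}
By saturation, every vertex of $I=V(G)\setminus N(u)$ is adjacent to all of $Q$. Hence $I$ is independent, and it remains to show that $N(u)=Q$. Suppose $w\in N(u)\setminus Q$. As $G$ is $K_s$-free, $w$ has a nonneighbor in $Q$, so by saturation $w$ lies in an $(s-1)$-clique. At most one vertex of that clique is in $I$. Therefore $w$ lies in an $(s-2)$-clique inside $N(u)$, contrary to the uniqueness of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cliques}]
Since $\binom{s-2}{r}\le(s-2)c$, the graph $J_{n,s}$ has at most $cn$ copies of $K_r$. Let $G\not\cong J_{n,s}$ be a $K_s$-saturated graph on $n$ vertices. We show that $G$ has more than $cn$.

Call a vertex \emph{light} if it lies in at most $rc$ copies of $K_r$. Let $M$ be a maximal set of pairwise adjacent light vertices, and let $S$ be the union of $M$ and all $r$-cliques that meet $M$. Then
\[
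|S|\le r^2c\,|M|<sr^2c.
\]
Let each $r$-clique not contained in $S$ divide one unit of weight equally among its vertices outside $S$. We claim that every vertex $u\notin S$ receives at least $c+1/r$.

If $u$ is not light, it receives at least $1/r$ from each of at least $rc+1$ cliques. Suppose $u$ is light. By the maximality of $M$, it has a nonneighbor $v\in M$, and there is an $(s-2)$-clique $Q\subseteq N(u)\cap N(v)$. Each vertex of $Q$ lies in an $r$-clique with $v$, so $Q\subseteq S$. Thus $u$ receives a full unit from each of the $c$ cliques formed by $u$ and $r-1$ vertices of $Q$. By Lemma \ref{unique}, $N(u)$ contains a second $(s-2)$-clique. So $u$ also lies in an $r$-clique not contained in $Q\cup\{u\}$, which gives it at least $1/r$ more. This proves the claim.

Since $(rc+1)|S|<2sr^3c^2\le n$, the number of $r$-cliques in $G$ is at least
\[
\left(c+\frac1r\right)(n-|S|)=cn+\frac{n-(rc+1)|S|}{r}>cn,
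\]
as required.
\end{proof}

\section{Open Problems}\label{problems}

The thresholds on $n$ above were chosen to keep the proofs short. We do not know the best possible ones.

\begin{problem}
For even $k\ge6$, find the least $n_0\ge k$ such that $\sat(n,K_3,C_k)=0$ for all $n\ge n_0$.
\end{problem}

\begin{problem}
Does the formula in Theorem \ref{cliques} hold for all $n\ge s>r\ge3$?
\end{problem}

\end{document}
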